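\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Hr}{^{\rm H}}
\newcommand{\bF}{\m F}\newcommand{\bP}{\m P}\newcommand{\bR}{\m R}
\newcommand{\bK}{\m K}\newcommand{\bW}{\m W}\newcommand{\bV}{\m V}
\newcommand{\bU}{\m U}\newcommand{\bM}{\m M}\newcommand{\bS}{\m S}
\newcommand{\bI}{\m I}\newcommand{\bx}{\m x}\newcommand{\bs}{\m s}
\newcommand{\Hb}{\bar{\m H}}
\newcommand{\Ps}{\boldsymbol\Psi}\newcommand{\Sg}{\boldsymbol\Sigma}
\newcommand{\La}{\boldsymbol\Lambda}\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\rh}{\boldsymbol\rho}
\newcommand{\cH}{\boldsymbol{\mathcal H}}
\newcommand{\cX}{\mathcal X}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\seeapp}[1]{\smallskip\noindent\textsl{\textbf{Proof:}}
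  See Appendix~\ref{#1}. $\blacksquare$\medskip}

\begin{document}
\title{Optimal Robust Transceivers with Tomlinson-Harashima Precoding for
Multi-Hop MIMO Relaying under Arbitrary Kronecker Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust transceiver design with Tomlinson-Harashima precoding is considered for
multi-hop amplify-and-forward MIMO relaying with Kronecker-correlated channel
estimation errors. The optimal structure has been known when, on every hop, one
of the two error correlation matrices is proportional to the identity. We remove
this hypothesis and allow any increasing function of the mean-square errors as
the objective. The signal-to-noise ratios that a hop can support are
characterized exactly by a min--max over two scalars, and two scalars per hop
also determine the optimal diagonalizing structure. We then consider the global
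maximization of the weighted sum rate, to which every multiplicatively
Schur-convex objective reduces. It has a polynomial-time approximation scheme in
general. It has a fully polynomial one under the earlier hypothesis, and also
when the number of hops or of streams is fixed. Unless ${\rm P}={\rm NP}$, there
is no fully polynomial scheme in general, and outside the Kronecker model there
is no constant-factor approximation.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{mplify}-and-forward (AF) relays extend the range of a
multiple-input multiple-output (MIMO) link without decoding the data. The quality
of the link depends on a joint choice of the source precoder, the forwarding
matrices and the equalizer. With perfect channel knowledge, the optimal choice
diagonalizes every hop \cite{Rong}. Designs with Tomlinson-Harashima precoding
(THP) are described by multiplicative majorization
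\cite{Shenouda,Amico,PalomarJiang}.

Xing, Xia, Gao and Wu \cite{Source} treated multi-hop THP design under Gaussian
estimation errors with column and row correlation matrices $\Ps_k$ and $\Sg_k$.
Their main result is the optimal structure of the transceiver for
multiplicatively Schur-convex or Schur-concave objectives, provided that
\begin{equation}\label{hyp}
\Ps_k\propto\bI\quad\text{or}\quad\Sg_k\propto\bI\qquad\text{on every hop }k.
\end{equation}
The same hypothesis is made for linear transceivers in \cite{General}, and the
multi-hop analysis in \cite{PartII} takes $\Sg_k=\bI$. In \cite{MMO} the
remaining case is recorded as largely open, even for point-to-point
mean-square-error (MSE) minimization, and is handled through upper and lower
bounds. The closest results without (\ref{hyp}) concern a single hop and the
total MSE or the mutual information. For these criteria Ding and Blostein
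\cite{Ding09,Ding10} obtained from stationarity conditions a precoder of the
form (\ref{structure}) below, with scalars that are found iteratively; see also
\cite{Gong}. Stationarity does not identify the global optimum, as
Section~\ref{sec:ex} illustrates.

Even under (\ref{hyp}), a nonconvex power allocation remains \cite{Zhang}. The
iterative water-filling in \cite{Source} has only a local guarantee, and related
work replaces the problem by a bound or a convex approximation
\cite{Hajiaghayi,Sanguinetti}. We know of no earlier polynomial-time method that
comes arbitrarily close to the global optimum on every instance with per-node
power limits.

In this paper both questions are addressed. Theorem~1 gives the exact achievable
region and the optimal structure for all $\Ps_k$ and $\Sg_k$, any number of hops,
and every increasing objective. Theorem~2 computes a design whose weighted sum
rate is within any prescribed fraction of the global optimum. Theorem~3 shows
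that the general scheme cannot be made fully polynomial and that the Kronecker
model cannot be dropped, unless ${\rm P}={\rm NP}$.

The notation is as follows. Vectors and matrices are boldface,
$(\cdot)\Hr$ is the conjugate transpose, $\|\cdot\|_F$ is the Frobenius norm, and
$\succeq$ is the positive semidefinite order. Inequalities and scalar functions
act on vectors entrywise. ``Increasing'' and ``decreasing'' are meant in the weak
sense. We write $\m u\prec_w\m v$ if, for every $n$, the sum of the $n$ largest
entries of $\m u$ is at most that of $\m v$. We write $\m u\prec\m v$ if the
totals are also equal.

\section{Signal Model and Problem Formulation}

\subsection{Signal Model}

We use the model of \cite{Source}. There are $K$ hops and $N$ streams, and hop $k$
has $N_{T,k}\ge N$ transmit and $N_{R,k}\ge N$ receive antennas. The THP unit is
specified by a lower triangular matrix $\m C$ with unit diagonal. Its output
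$\m b$ is modeled as having mean zero and covariance $\sigma_b^2\bI$. The data are
recovered from $\m C\m b$ by a modulo operation. With $\m y_0=\m b$, the received
signals are
\[
\m y_k=\m H_k\bP_k\m y_{k-1}+\m n_k,\qquad
\m H_k=\Hb_k+\Sg_k^{1/2}\m H_{W,k}\Ps_k^{1/2}.
\]
Here $\bP_k$ is the precoding or forwarding matrix and $\Hb_k\ne\m 0$ is the
channel estimate. The entries of $\m H_{W,k}$ are standard complex Gaussian, and
$\m n_k$ has mean zero and covariance $\sigma_k^2\bI\succ\m 0$. These random
quantities and $\m b$ are independent. The matrices $\Ps_k,\Sg_k\succeq\m 0$ are
arbitrary and may be singular.

Let $\bR_k$ be the covariance of $\m y_k$, put $\bF_k=\bP_k\bR_{k-1}^{1/2}$, and
define
\[
\bK_k(\bF)=\Tr(\bF\bF\Hr\Ps_k)\Sg_k+\sigma_k^2\bI,\qquad
\bS_k(\bF)=\bF\Hr\Hb_k\Hr\bK_k(\bF)^{-1}\Hb_k\bF .
\]
Then $\bR_0=\sigma_b^2\bI$ and
\begin{equation}\label{R}
\bR_k=\Hb_k\bF_k\bF_k\Hr\Hb_k\Hr+\bK_k(\bF_k).
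\end{equation}

\subsection{Problem Formulation}

For an equalizer $\m G$, let
${\rm MSE}_n=\mathbb E|[\m G\m y_K-\m C\m b]_n|^2$. The design problem is
\begin{equation}\label{prob}
\min_{\m G,\m C,\{\bP_k\}} f({\rm MSE}_1,\dots,{\rm MSE}_N)\quad
\text{s.t.}\quad \Tr(\bF_k\bF_k\Hr)\le P_k,\quad k=1,\dots,K,
\end{equation}
where $P_k>0$ and $f$ is increasing in each argument. We call
$\rho_n=-\log({\rm MSE}_n/\sigma_b^2)$ the rate of stream $n$. The algorithmic
results concern the weighted sum rate
\[
J=\sum_{n=1}^N w_n\rho_n,\qquad w_1\ge\dots\ge w_N\ge0,\quad w_1>0,
\]
whose maximum is denoted by $J^*$. Maximizing $J$ is the same as minimizing the
weighted geometric mean of the MSEs.

\section{Optimal Design of $\m G$ and $\m C$}

This section is essentially the reduction of \cite{Source}. Combining it with the
generalized triangular decomposition \cite{GTD}, as is done for one hop in
\cite{PalomarJiang}, removes the need for Schur-convexity or Schur-concavity.

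\head{Definition 1:} The region $\cX_k$ of hop $k$ consists of the
$\bx\in\mathbb R_+^N$ for which some $N_{T,k}\times N$ matrix $\bF$ satisfies
$\Tr(\bF\bF\Hr)\le P_k$ and $\bS_k(\bF)\succeq\diag(\bx)$.\medskip

This set is compact and invariant under permutations of the coordinates. Since
$\bS_k(\bF\bU)=\bU\Hr\bS_k(\bF)\bU$ for unitary $\bU$, we may always take
$\bS_k(\bF)$ diagonal in the definition. For $\bs\in\mathbb R_+^K$ put
\[
\gamma(\bs)=\prod_{k=1}^K\frac{s_k}{1+s_k},\qquad r(\bs)=-\log(1-\gamma(\bs)).
\]
Given vectors $\bx_1,\dots,\bx_K$, write $\bs_n=(x_{1,n},\dots,x_{K,n})$,
$r_n=r(\bs_n)$ and $\m r=(r_1,\dots,r_N)$.

\head{Property 1:} (a) For every feasible design there are decreasing vectors
$\bx_k\in\cX_k$ with $\rh\prec_w\m r$.

(b) Let $\bF_k$ be $N_{T,k}\times N$ matrices that meet the power limits and
satisfy $\bS_k(\bF_k)=\diag(\bx_k)$. Define $\bR_k$ by (\ref{R}), and choose
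$\bU_k$ with orthonormal columns such that
$\bR_k^{-1/2}\Hb_k\bF_k=\bU_k\diag\big(\sqrt{x_{k,n}/(1+x_{k,n})}\big)$. If
$\rh'\prec_w\m r$, then
\begin{equation}\label{P}
\bP_1=\bF_1\m Q_0/\sigma_b,\qquad
\bP_k=\bF_k\bU_{k-1}\Hr\bR_{k-1}^{-1/2}\quad(k\ge2),
\end{equation}
with a suitable unitary $\m Q_0$ and with $\m G,\m C$ given by (\ref{GC}), is a
feasible design with $\rh\ge\rh'$.

\seeapp{app:prop}

Since $\rh\prec_w\m r$ with $\m r$ decreasing implies
$\sum w_n\rho_n\le\sum w_nr_n$, it follows that
\begin{equation}\label{scalar}
J^*=\max_{\bx_k\in\cX_k}\ \sum_{n=1}^Nw_nr(\bs_n),
\end{equation}
and that the maximum is attained at decreasing $\bx_k$. If $f$ is
multiplicatively Schur-convex, then replacing all MSEs by their geometric mean
does not increase $f$, and Property~1 permits this replacement. Thus for every
such $f$, problem (\ref{prob}) reduces to (\ref{scalar}) with $w_n=1$.

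\section{Solution of $\bF_k$}

\subsection{Optimal Structure of $\bF_k$}

Fix a hop and omit the index $k$. Let $\cA=[\alpha_-,\alpha_+]$ be the interval
between the extreme eigenvalues of $\Sg$, and let $\cB=[\beta_-,\beta_+]$ be that
of $\Ps$. For $(\alpha,\beta)\in\cA\times\cB$ define
\begin{gather*}
\bW_\alpha=\alpha P\Ps+\sigma^2\bI,\qquad \bK_\beta=\beta P\Sg+\sigma^2\bI,\qquad
\eta=\alpha\beta P+\sigma^2,\\
\cH(\alpha,\beta)=\sqrt{P\eta}\;\bK_\beta^{-1/2}\Hb\bW_\alpha^{-1/2}.
\end{gather*}
Let $h_1\ge h_2\ge\cdots$ be the singular values of $\cH(\alpha,\beta)$, and put
\[
c(\bx;\alpha,\beta)=\sum_{n=1}^N\frac{x_n}{h_n^2(\alpha,\beta)},
\]
where $0/0=0$ and $x/0=\infty$ for $x>0$.

\head{Theorem 1:} Let $\Ps,\Sg\succeq\m 0$ be arbitrary.

(a) A decreasing vector $\bx\ge\m 0$ belongs to $\cX$ if and only if
\begin{equation}\label{minmax}
\min_{\beta\in\cB}\ \max_{\alpha\in\cA}\ c(\bx;\alpha,\beta)\le1 .
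\end{equation}

(b) For every such $\bx$ there are $(\alpha,\beta)\in\cA\times\cB$, a matrix
$\bV_N$ of orthonormal right singular vectors of $\cH(\alpha,\beta)$ for
$h_1,\dots,h_N$, and a diagonal $\La\succeq\m 0$ with $\Tr\La^2=1$, such that
\begin{equation}\label{structure}
\bF=\sqrt{P\eta}\,(\alpha P\Ps+\sigma^2\bI)^{-1/2}\bV_N\La
\end{equation}
satisfies
\begin{equation}\label{consistent}
\Tr(\bF\bF\Hr)=P,\qquad \Tr(\bF\bF\Hr\Ps)=\beta P,\qquad
\bS(\bF)=\diag(h_n^2\Lambda_{nn}^2)\succeq\diag(\bx).
\end{equation}

(c) For every feasible $K$-hop design there is a design of the form (\ref{P}),
with each $\bF_k$ as in (b), whose MSE on every stream is at least as small. This
structure is therefore optimal in (\ref{prob}) for every increasing $f$.

\seeapp{app:structure}

\noindent\textsl{\textbf{Remark 1:}} If $\Sg\propto\bI$, then
$\bK_\beta=\eta\bI$. If $\Ps\propto\bI$, then $\bW_\alpha=\eta\bI$. In either
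case $\cH$ is constant on $\cA\times\cB$, condition (\ref{minmax}) is a single
linear inequality, and (\ref{structure}) is the structure of \cite{Source}. In
general the value $\alpha=\Tr(\Sg)/N_R$ used there must be replaced by a design
variable.

\smallskip\noindent\textsl{\textbf{Remark 2:}} The difficulty is that $\bK(\bF)$
depends on $\bF$, so $\beta$ has to be consistent with the matrix that it
produces. The proof finds a path across $\cA\times\cB$ on which $c\le1$, and
applies the intermediate value theorem along it. Repeated singular values are
handled by the connectedness of the unitary group. This device is familiar from
convexity theorems for numerical ranges such as Westwick's \cite{Westwick}, which
suggested the argument.

\subsection{Computation of $\La$ and of the Two Scalars}

Two obstacles remain in (\ref{scalar}): the function $r$ is not concave, and the
regions need not be convex. The next lemma deals with the first. Define
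\[
\mathcal C=\Big\{\bs\in\mathbb R_+^K:\
\prod_{k=1}^K\Big(1+\frac1{1+2s_k}\Big)\le2\Big\}.
\]
For two hops this is the set $s_1s_2\ge1/2$.

\head{Lemma 1:} (a) The set $\mathcal C$ is convex and $r$ is concave on it.

(b) If $\bs\notin\mathcal C$ and $\m 0<\bs'\le\bs$, then
$r(\bs+\bs')>r(\bs)+r(\bs')$.

\seeapp{app:merge}

Under (\ref{hyp}), part (b) forces all active streams of an optimal design, except
possibly the weakest, into $\mathcal C$. A similar effect is known for sums of
univariate sigmoidal functions. Here each stream draws on $K$ separate budgets.

Running times below refer to the bit length of rational input data.
Eigendecompositions and elementary functions are treated as exact operations, and
convex programs are solved by the ellipsoid method \cite{GLS}.

\head{Theorem 2:} For arbitrary $\Ps_k,\Sg_k$ and $0<\eps<1$, a feasible design
with $J\ge(1-\eps)J^*$ can be computed in time $(N/\eps)^{O(1/\eps)}$ times a
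polynomial in the input length. The time is polynomial in the input length and
$1/\eps$ in each of the following cases:

(a) hypothesis (\ref{hyp}) holds, in which case $O(N/\eps)$ convex programs
suffice;

(b) $N$ is fixed;

(c) $K$ is fixed.

\seeapp{app:alg}

\subsection{Summary and Limits of Computation}

A design is obtained in three stages. The scalar problem (\ref{scalar}) is solved
over the regions (\ref{minmax}). Each $\bF_k$ is recovered by bisection. Finally
(\ref{P}) and (\ref{GC}) give the transceiver. The following result shows that
the case distinction in Theorem~2 cannot be removed.

\head{Theorem 3:} Assume ${\rm P}\ne{\rm NP}$.

(a) No algorithm approximates $J^*$ to relative error $\eps$ in time polynomial in
the input length and $1/\eps$. This holds even for equal weights and diagonal
$\Hb_k,\Ps_k,\Sg_k$.

(b) Suppose that the Kronecker model is replaced by independent Gaussian error
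entries with arbitrary variances. Then no polynomial-time algorithm approximates
$J^*$ within any constant factor, even for $K=N=1$.

\seeapp{app:hard}

\section{Examples and Discussions}\label{sec:ex}

Two examples with $K=N=\sigma^2=1$ and $P>1$ show why both scalars must be
optimized. First take
\[
\Hb=\begin{bmatrix}1&0\\0&\sqrt{2/(1+P)}\\0&0\end{bmatrix},\qquad
\Ps=\diag(1,0),\qquad\Sg=\diag(0,0,3).
\]
The rule $\alpha=\Tr(\Sg)/N_R$ gives $\alpha=1$, and then
$\cH\Hr\cH\propto\diag(1,2)$ for every $\beta$. It selects the second antenna,
whose rate is less than $\log3$. The choice $\alpha=0$ selects the first antenna,
whose rate is $\log(1+P)$. Thus the formula of \cite{Source}, if used outside its
hypothesis, can lose an unbounded factor in rate.

Next take $\Hb=\diag(\sqrt g,1)$ with $1<g<1+P$, $\Ps=\diag(1,0)$ and
$\Sg=\diag(0,1)$. At $(\alpha,\beta)=(1,0)$, formula (\ref{structure}) selects the
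second antenna and satisfies (\ref{consistent}) with $\bS=P$. This is a local
optimum, because a small power $p$ on the first antenna gives
$\bS=gp+(P-p)/(1+p)<P$. The first antenna alone gives $\bS=gP$, which is the value
certified by (\ref{minmax}) at $\beta=1$. Hence a self-consistent solution of the
right form need not be globally optimal.

\section{Conclusions}

The optimal structure of the robust multi-hop THP transceiver was determined for
all Kronecker error correlations and all increasing objectives. For the weighted
sum rate, approximation schemes with global guarantees were given, together with
hardness results that limit their improvement. The general scheme is a complexity
result, and its exponent is too large for practical use. We have not decided
whether time polynomial in $\log(1/\eps)$ is possible under (\ref{hyp}). For
objectives that do not reduce to $J$, Theorem~1 applies but no running time is
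claimed.

\appendices

\section{Proof of Property 1}\label{app:prop}

We use three standard facts \cite[Chs.~5 and 9]{Marshall}.
\begin{itemize}
\item[(i)] (Weyl--Horn) A triangular matrix with positive diagonal $\m l$ and
positive singular values $\m t$ exists if and only if $\log\m l\prec\log\m t$. A
construction is given in \cite{GTD}.
\item[(ii)] (Horn) The product of the $n$ largest singular values is
submultiplicative.
\item[(iii)] If $\m u\prec_w\m v$, then $g(\m u)\prec_w g(\m v)$ for every
increasing convex $g$, and $\m u\le\m u'\prec\m v$ for some $\m u'$.
\end{itemize}

For any design put $\bM_k=\bR_k^{-1/2}\Hb_k\bP_k\bR_{k-1}^{1/2}$ and
$\bM=\bM_K\cdots\bM_1$. By (\ref{R}), $\bM_k\Hr\bM_k=\bS_k(\bI+\bS_k)^{-1}$, where
$\bS_k=\bS_k(\bF_k)$. Hence there is a Cholesky factorization
$\bI-\bM\Hr\bM=\m L\m L\Hr\succ\m 0$. Since
$\mathbb E[\m b\m y_K\Hr]=\sigma_b\bM\Hr\bR_K^{1/2}$, completing the square in
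$\m G$ gives
\[
{\rm MSE}_n\ge\sigma_b^2[\m C\m L\m L\Hr\m C\Hr]_{nn}\ge\sigma_b^2L_{nn}^2 .
\]
Equality holds for all $n$ when
\begin{equation}\label{GC}
\m C=\diag(L_{11},\dots,L_{NN})\m L^{-1},\qquad
\m G=\sigma_b\m C\bM\Hr\bR_K^{-1/2}.
\end{equation}

(a) Let $\bx_k$ list the $N$ largest eigenvalues of $\bS_k$ in decreasing order.
Multiplying $\bF_k$ by the corresponding orthonormal eigenvectors does not
increase $\bF_k\bF_k\Hr$ or $\bK_k$, so $\bx_k\in\cX_k$. Let
$\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $\bM\Hr\bM$. By (ii),
$\prod_{i\le n}\lambda_i\le\prod_{i\le n}\gamma(\bs_i)$ for all $n$. Apply (i),
and then (iii) with $g(u)=-\log(1-e^u)$, treating zero eigenvalues by continuity.
This gives
\[
\rh\le(-2\log L_{nn})_n\prec(-\log(1-\lambda_n))_n\prec_w\m r .
\]

(b) The matrices $\bU_k$ exist because $\bR_k^{-1/2}\Hb_k\bF_k$ has Gram matrix
$\bS_k(\bI+\bS_k)^{-1}$. By induction on $k$, the design (\ref{P}) has
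$\bP_k\bR_{k-1}\bP_k\Hr=\bF_k\bF_k\Hr$ and received covariances $\bR_k$. Moreover,
$\bM=\bU_K\diag\big(\sqrt{\gamma(\bs_n)}\big)\m Q_0$. Choose
$\rh'\le\rh\prec\m r$ by (iii). By (i) there is a lower triangular $\m L$ with
diagonal $e^{-\rh/2}$ and singular values $e^{-\m r/2}$. Then
$\m L\m L\Hr=\m Q_0\Hr\diag(1-\gamma(\bs_n))\m Q_0$ for some unitary $\m Q_0$, and
(\ref{GC}) attains $\rh$.

\section{Proof of Theorem 1}\label{app:structure}

Write $\bPi=\cH\Hr\cH$. We may assume $\bx\ne\m 0$, since $\m 0$ can be replaced
by a small multiple of $(1,0,\dots,0)$. The following inequality is standard
(compare \cite[Lemma~12]{Palomar03}).

\head{Lemma 2:} If $\bx\ge\m 0$ is decreasing and
$\m Z\Hr\bPi\m Z\succeq\diag(\bx)$, then $\|\m Z\|_F^2\ge\sum_nx_n/h_n^2$.

\smallskip\noindent\textsl{\textbf{Proof:}} Let $x_n>0$, and let $\m Y_n$ consist
of the first $n$ columns of $\m Z$, with the $i$th divided by $\sqrt{x_i}$. Then
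$\m Y_n\Hr\bPi\m Y_n\succeq\bI$. Write $\m Y_n=\bU\m T$ with $\bU\Hr\bU=\bI$ and
$\m T$ invertible, so that $\m T\m T\Hr\succeq(\bU\Hr\bPi\bU)^{-1}$. Eigenvalue
interlacing gives $\|\m Y_n\|_F^2\ge\sum_{i\le n}h_i^{-2}$. Multiply by
$x_n-x_{n+1}\ge0$, where $x_{N+1}=0$, and sum over $n$. $\blacksquare$

\head{\underline{Necessity of (\ref{minmax}):}} Let $\bF$ show that $\bx\in\cX$.
The matrix $\bS(t\bF)$ increases with $t>0$, so we may assume
$\Tr(\bF\bF\Hr)=P$. Put $\beta=\Tr(\bF\bF\Hr\Ps)/P\in\cB$, so that
$\bK(\bF)=\bK_\beta$. For every $\alpha\in\cA$, the matrix
$\m Z=\bW_\alpha^{1/2}\bF/\sqrt{P\eta}$ satisfies $\|\m Z\|_F=1$ and
$\m Z\Hr\bPi\m Z=\bS(\bF)$. Lemma~2 gives $c(\bx;\alpha,\beta)\le1$.

\head{\underline{Sufficiency and part (b):}} Suppose that
$c(\bx;\alpha,\beta_0)\le1$ for all $\alpha\in\cA$. The rank of $\cH$ is constant,
so $c$ is positive, finite and continuous on $\cA\times\cB$. Let $\Gamma$ be the
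polygonal path
\[
(\alpha_-,\beta_-)\to(\alpha_-,\beta_0)\to(\alpha_+,\beta_0)\to(\alpha_+,\beta_+).
\]
The eigenvalues of $\eta\bK_\beta^{-1}$ are
$(\alpha\beta P+\sigma^2)/(s\beta P+\sigma^2)$, where $s$ runs over the
eigenvalues of $\Sg$, and its eigenvectors do not depend on $\beta$. Thus
$\eta\bK_\beta^{-1}$ decreases with $\beta$ when $\alpha=\alpha_-$, and increases
with $\beta$ when $\alpha=\alpha_+$. The same is then true of every $h_n$. On the
first and last segments of $\Gamma$, each $h_n$ is therefore at least its value at
the adjacent corner. Hence $c\le1$ on all of $\Gamma$.

Let $\mathcal E$ be the set of pairs $(\xi,\bV)$ such that
$\xi=(\alpha,\beta)\in\Gamma$, $\bV$ is unitary, and
$\bV\Hr\bPi(\xi)\bV=\diag(h_1^2,\dots,h_{N_T}^2)$. This set is compact. Its fiber
over each $\xi$ is a coset of a product of unitary groups, one for each distinct
eigenvalue, so it is nonempty and connected. Consequently $\mathcal E$ is
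connected. Indeed, a partition into two nonempty closed sets would keep each fiber
whole, and would project to a partition of $\Gamma$ into two nonempty compact
sets.

On $\mathcal E$, define $\bF$ by (\ref{structure}), with $\bV_N$ the first $N$
columns of $\bV$ and $\Lambda_{nn}^2=x_n/(c\,h_n^2)$. Then
\begin{equation}\label{two}
\Tr(\bF\Hr\bW_\alpha\bF)=P\eta,\qquad
\bF\Hr\Hb\Hr\bK_\beta^{-1}\Hb\bF=\diag(\bx)/c .
\end{equation}
The continuous function
\[
\Delta(\xi,\bV)=\Tr\big(\bF\Hr(\Ps-\beta\bI)\bF\big)
\]
is nonnegative where $\beta=\beta_-$ and nonpositive where $\beta=\beta_+$. It
therefore vanishes at some point of $\mathcal E$. At that point the first identity
in (\ref{two}) becomes $\eta\Tr(\bF\Hr\bF)=P\eta$. Hence $\Tr(\bF\bF\Hr)=P$,
$\Tr(\bF\bF\Hr\Ps)=\beta P$ and $\bK(\bF)=\bK_\beta$. The second identity now gives
$\bS(\bF)=\diag(\bx)/c\succeq\diag(\bx)$. This proves (a) and (b).

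\head{\underline{Part (c):}} Take the vectors $\bx_k$ of Property~1(a) and apply
part (b) to each. This can only increase $\m r$, so $\rh\prec_w\m r$ still holds.
Now apply Property~1(b).

\section{Proof of Lemma 1}\label{app:merge}

For $K=1$ we have $\mathcal C=\mathbb R_+$ and $r=\log(1+s)$, so assume $K\ge2$.
Then all points of $\mathcal C$ are positive. Put $v_k=1/(1+2s_k)$ and
$p=\prod_k(1+v_k)$, and note that $\gamma(\bs)=\prod_k(1-v_k)/p$.

(a) Each $\log(1+v_k)$ is convex in $s_k$, so $\mathcal C$ is convex. Put
$y_k=\log(1+1/s_k)$, so that $\gamma=\exp(-\sum_ky_k)$. Along any straight line in
$\bs$ we have $\ddot y_k=\dot y_k^2/v_k$, and therefore
\[
\ddot r=\frac{\gamma}{(1-\gamma)^2}
\Big[\Big(\sum_k\dot y_k\Big)^2-(1-\gamma)\sum_k\frac{\dot y_k^2}{v_k}\Big].
\]
By the Cauchy--Schwarz inequality, this is nonpositive if
$\sum_kv_k\le1-\gamma$. That condition holds when $p\le2$, because
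\[
(1-\gamma)p=\prod_k(1+v_k)-\prod_k(1-v_k)\ge2\sum_kv_k .
\]

(b) Here $p>2$. Put $t_k=s_k'/s_k\in(0,1]$ and
\[
e_k=\frac{v_k(1/t_k-1)}{1+v_k}\ge0,\qquad
E=\prod_k(1+e_k),\qquad A=\prod_k(1+t_kv_k).
\]
Direct calculation gives
\[
\frac{\gamma(\bs+\bs')}{\gamma(\bs)}
=\prod_k\Big(1+\frac{t_k}{1+s_k+s_k'}\Big)\ge A,\qquad
\frac{\gamma(\bs)}{\gamma(\bs')}=\prod_k(1+2e_k)\ge2E-1 .
\]
Also $\prod_k(1+v_k/t_k)=pE$. Expand this product, $A$ and $p$ as sums over
subsets of $\{1,\dots,K\}$. The Cauchy--Schwarz inequality over the nonempty
subsets gives
\[
(A-1)(pE-1)\ge(p-1)^2 .
\]
Moreover, $(p-1)^2(2E-1)\ge pE-1$ for $E\ge1$. This is clear at $E=1$, and the
slopes in $E$ satisfy $2(p-1)^2\ge p$. Hence $(A-1)(2E-1)\ge1$, and
\[
\gamma(\bs+\bs')-\gamma(\bs)\ge(A-1)\gamma(\bs)\ge\gamma(\bs').
\]
It follows that $1-\gamma(\bs+\bs')<(1-\gamma(\bs))(1-\gamma(\bs'))$, as required.

\section{Proof of Theorem 2}\label{app:alg}

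It suffices to attain $(1-O(\eps))J^*$. We also write $J$ for the objective in
(\ref{scalar}), and we let $\bx^*=(\bx_k^*)$ be a decreasing maximizer. Streams
with $w_n=0$ or $n>\min_k\operatorname{rank}\Hb_k$ contribute nothing to
$J(\bx^*)$ and are deleted. Thus all $w_n$ and $h_{k,n}$ are positive. Sorting
$\bx$ into decreasing order does not increase $c(\bx;\alpha,\beta)$, so every
$\bx\ge\m 0$ satisfying (\ref{minmax}) lies in $\cX$.

Put $\phi(z)=-\log(1-e^{-z})$ and $z_n=\sum_k\log(1+1/x_{k,n})$. Then
$r_n=\phi(z_n)$, and $\phi$ is decreasing, convex and its own inverse. Since
$1/(e^{r_n}-1)=\prod_k(1+1/x_{k,n})-1$ is a polynomial of degree $K$ in the
$1/x_{k,n}$ with nonnegative coefficients, concavity of the logarithm gives
\[
J(\theta\bx)\ge\theta^KJ(\bx),\qquad0<\theta\le1 .
\]
Let $\delta=1/\lceil K/\eps\rceil$. Scaling by $1-O(\delta)$ then costs a factor
$1-O(\eps)$ in $J$.

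We need a number $B\le2J^*$ with $w_nr_n(\bx^*)\le B$ for all $n$. In case (a),
take $B=w_1r(h_{1,1}^2,\dots,h_{K,1}^2)$. In general $|\log J^*|$ is polynomially
bounded, so we try all powers of two in the possible range. Whenever several
candidates are produced, the one with the largest $J$ is kept.

\head{\underline{Step 1: Case (a).}} By Remark~1, the constraints are
$\sum_nx_{k,n}/h_{k,n}^2\le1$ with constant $h_{k,n}$. Let $m$ be the last stream
of $\bx^*$ with $r_m>0$. Suppose that $\bs_n\notin\mathcal C$ for some $n<m$.
Replace $(\bs_n,\bs_m)$ by $(\bs_n+\bs_m,\m 0)$. This is feasible because
$h_{k,n}\ge h_{k,m}$. It strictly increases $J$, by Lemma~1(b) and $w_n\ge w_m$,
which is a contradiction. Hence $\bs_1,\dots,\bs_{m-1}\in\mathcal C$.

For each $m\le N$ and each multiple $t$ of $\eps B$ in $[0,B]$, switch off the
streams after $m$ and solve
\[
\max\ \sum_{n<m}w_nr(\bs_n)\quad\text{s.t.}\quad
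\bs_n\in\mathcal C\ (n<m),\quad z_m\le\phi(t/w_m),\quad
\sum_n\frac{x_{k,n}}{h_{k,n}^2}\le1\ \ (\text{all }k).
\]
The constraint on $z_m$ says that $w_mr_m\ge t$, and it is omitted for $t=0$. By
Lemma~1(a) these are convex programs, and one of them yields $J\ge J^*-\eps B$.
Relaxing the budgets to $1+\delta$, and rescaling afterwards, supplies the
interior points needed by the ellipsoid method.

\head{\underline{Step 2: Discretizing the scalars.}} On each hop choose grids
$\cA'\subset\cA$ and $\cB'\subset\cB$ of mesh at most $\delta$ in the variables
$\log(\alpha\beta_+P+\sigma^2)$ and $\log(\alpha_+\beta P+\sigma^2)$. Each needs at
most $2+\delta^{-1}\log(1+\alpha_+\beta_+P/\sigma^2)$ points.

Moving $\alpha$ to a neighboring grid point changes all the numbers
$\alpha bP+\sigma^2$, $0\le b\le\beta_+$, in the same direction and by a factor of
at most $e^\delta$. It therefore changes $\bW_\alpha/\eta$, in the semidefinite
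order, by a factor between $e^{-\delta}$ and $e^\delta$. The same bounds follow for
each $h_n^2$. The argument for $\beta$ is identical, with $\bK_\beta/\eta$ in place
of $\bW_\alpha/\eta$. Consequently the polytopes
\[
\mathcal P_\beta=\{\bx\ge\m 0:\ c(\bx;\alpha,\beta)\le e^{-\delta}
\text{ for all }\alpha\in\cA'\},\qquad\beta\in\cB',
\]
lie in $\cX$. By Theorem~1, the $k$th component of $\bx^\circ=e^{-2\delta}\bx^*$
lies in one of the polytopes of hop $k$. Also $J(\bx^\circ)\ge e^{-2\eps}J^*$.

\head{\underline{Step 3: The general case and case (b).}} Suppose that we are
given targets $0\le t_n\le w_nr_n(\bx^\circ)$. Sums in this paragraph run over the
$n$ with $t_n>0$. Put $\hat z_n=\phi(t_n/w_n)$ and $u_n=-w_n\phi'(\hat z_n)>0$. On
each hop separately, minimize
\[
\sum_nu_n\log(1+1/x_{k,n})
\]
over the union of the polytopes $\mathcal P_\beta$. This takes $|\cB'|$ convex
programs per hop. The result $\bx'$ satisfies
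$\sum u_nz_n(\bx')\le\sum u_nz_n(\bx^\circ)\le\sum u_n\hat z_n$. Since $\phi$ lies
above its tangents,
\[
J(\bx')\ge\sum_n\big[t_n-u_n(z_n(\bx')-\hat z_n)\big]\ge\sum_nt_n .
\]
Additive errors in the convex programs enter this bound additively.

It remains to list few target vectors, one of which is valid and has sum
$(1-O(\eps))J^*$. We use geometric rounding of monotone sequences, as in
\cite{Birge}. The sequence $w_nr_n(\bx^\circ)$ is decreasing and lies in $[0,B]$.
Round each term down to zero or to a level $B(1+\eps)^{-j}\ge\eps B/N$. This loses
a factor $1+\eps$ and an additive $O(\eps B)$. Next, for each positive level, round
the number of terms that reach it down to zero or to an integer of the form
$\lceil(1+\eps)^i\rceil$. This lowers the sequence and loses at most another factor
$1+\eps$ in its sum.

The result is a monotone staircase in a grid with at most
$Q=O(\eps^{-1}\log(2N/\eps))$ rows and columns. There are at most
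$4^Q=(N/\eps)^{O(1/\eps)}$ such staircases, and we try them all. Those that violate
the trivial bound $t_n\le w_n\log(1+P_1\|\Hb_1\|_F^2/\sigma_1^2)$ are skipped. There
are also at most $(Q+1)^N$ staircases, which gives case (b).

\head{\underline{Step 4: Case (c).}} We first reduce each hop to two linear
constraints. Fix $\beta\in\cB'$. For $\alpha'\in\cA'$, let $\m f_n$ be the columns
of $\sqrt{P\eta}\,\bW_{\alpha'}^{-1/2}\bV_N\diag(1/h_n)$, evaluated at
$(\alpha',\beta)$. They are orthonormal with respect to
$\Hb\Hr\bK_\beta^{-1}\Hb$. For $\alpha\in\cA$ put
\[
\ell_{\alpha'}(\bx;\alpha)=\sum_nx_n\,
\frac{\m f_n\Hr\bW_\alpha\m f_n}{P\,\eta(\alpha,\beta)} .
\]
Lemma~2 gives $c(\bx^\downarrow;\alpha,\beta)\le\ell_{\alpha'}(\bx;\alpha)$, where
$\bx^\downarrow$ is the decreasing rearrangement of $\bx$. If $\alpha'$ neighbors
$\alpha$, Step~2 gives $\ell_{\alpha'}(\bx;\alpha)\le e^\delta c(\bx;\alpha',\beta)$.

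As $\alpha$ varies, $\bW_\alpha/\eta$ traces the segment between its values at
$\alpha_-$ and $\alpha_+$. Thus $\ell_{\alpha'}(\bx;\alpha)$ runs through the convex
combinations of the coordinates of
$\m p_{\alpha'}=(\ell_{\alpha'}(\bx;\alpha_-),\ell_{\alpha'}(\bx;\alpha_+))$, with
weights that do not depend on $\alpha'$. If $\bx\in\mathcal P_\beta$, then for each
choice of weights some $\alpha'$ makes this combination at most one. By separation,
the polygon $\operatorname{conv}\{\m p_{\alpha'}\}$ meets $(-\infty,1]^2$, and hence
so does its boundary. Therefore
\begin{equation}\label{piece}
\lambda\m p_{\alpha'}+(1-\lambda)\m p_{\alpha''}\le(1,1)
\end{equation}
for some $\alpha',\alpha''\in\cA'$ and $\lambda\in[0,1]$. Conversely, (\ref{piece})
implies $c(\bx^\downarrow;\alpha,\beta)\le1$ for all $\alpha$, so $\bx\in\cX$.

Round $\lambda$ and $1-\lambda$ down to multiples of $\delta$ and renormalize them.
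This shows that $(1-\delta)\bx$ lies in one of polynomially many subsets of $\cX$,
each defined by two linear inequalities with positive coefficients. For fixed $K$,
we can try every choice of one such subset per hop.

What remains is a knapsack problem with $2K$ budgets and an objective that is a sum
over streams. Divide each budget into $N/\delta$ units. After a further scaling by
$1-\delta$, the consumption of every stream can be rounded up to whole units without
exceeding any budget. Dynamic programming over the streams finds the best
distribution of units in $O(N(N/\delta+1)^{4K})$ steps.

\head{\underline{Step 5: Recovering $\bF$.}} On each hop, the preceding steps give a
vector $\bx$, which we sort, and a $\beta_0$ with
$\max_\alpha c(\bx;\alpha,\beta_0)\le1$. We locate the zero of $\Delta$ in
Appendix~\ref{app:structure} approximately. In this step $O(\cdot)$ hides factors
whose logarithms are polynomial in the input length. Such factors bound the data,
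$1/\sigma^2$, the numbers $1/h_n$ for $n\le N$, and the Lipschitz constants of
$\bW_\alpha^{-1/2}$, $\bPi$ and $\La$ along $\Gamma$.

Bisect $\Gamma$ according to the sign of $\Delta$, using any eigenbasis at each
midpoint. After $j$ steps we have $(\xi_0,\bV_0),(\xi_1,\bV_1)\in\mathcal E$ with
$\Delta(\xi_0,\bV_0)\ge0\ge\Delta(\xi_1,\bV_1)$ and $|\xi_0-\xi_1|=O(2^{-j})$. The
two bases need not be close, so we interpolate between them. Put
$\m D=\bV_0\Hr\bPi(\xi_0)\bV_0$ and $\bU=\bV_0\Hr\bV_1$. Then
$\bU\m D-\m D\bU=O(2^{-j})$.

Define $\bU^\tau$ for $0\le\tau\le1$ by placing the branch cut in the largest gap of
the spectrum of $\bU$. This gap has angle at least $2\pi/N_T$, so
$|u^\tau-u'^\tau|\le N_T|u-u'|$ for any eigenvalues $u,u'$ of $\bU$. Computing in an
eigenbasis of $\bU$ gives
\[
\|\bU^\tau\m D-\m D\bU^\tau\|_F\le N_T\|\bU\m D-\m D\bU\|_F .
\]
Hence $\bV_0\bU^\tau$ diagonalizes $\bPi(\xi_0)$ up to $O(2^{-j})$ for every $\tau$.

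Use this basis in (\ref{structure}) at $\xi_0$. Then $\Delta\ge0$ at $\tau=0$ and
$\Delta\le O(2^{-j})$ at $\tau=1$, so a second bisection finds $\tau$ with
$|\Delta|=O(2^{-j})$. The argument following (\ref{two}) shows that
$\Tr(\bF\bF\Hr)$ and $\bK(\bF)$ are within $O(2^{-j})$ of $P$ and $\bK_\beta$. Also
$\bV_N\Hr\bPi\bV_N\succeq(1-O(2^{-j}))\diag(h_n^2)$. After scaling $\bF$ to power
$P$, we have $\bS(\bF)\succeq(1-O(2^{-j}))\diag(\bx)$. A polynomial number $j$ makes
this factor at least $1-\delta$. Diagonalize $\bS(\bF)$, undo the sorting, and apply
Property~1(b) to obtain the design.

\section{Proof of Theorem 3}\label{app:hard}

(a) We reduce from minimum vertex cover, which is NP-hard \cite{GJ}. Take a graph
with vertices $1,\dots,N$, with $K\ge1$ edges, and with minimum cover size $\tau$.
Let $L$ be the least power of four with $L\ge(3KN)^{4N}$. Put
\[
g_{i,n}=L^{N+1-n}\quad(n\ne i),\qquad g_{i,i}=L^{N-i},\qquad
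\m D_i=\diag(\sqrt{g_{i,1}},\dots,\sqrt{g_{i,N}}).
\]
The numbers $g_{i,n}$ decrease in $n$ and lie in $[1,L^N]$. Take $w_n=1$. To the edge
$\{i,j\}$ assign a hop with $P=\sigma^2=1$ and
\[
\Hb=\diag(\m D_i,\m D_j),\qquad\Ps=\diag(L^{2N}\bI_N,\m 0),\qquad
\Sg=\diag(\m 0,\bI_N).
\]
This instance has polynomial length. If $\bF$ has upper and lower blocks $\bF'$ and
$\bF''$, and $p=\|\bF'\|_F^2$, then
\[
\bS(\bF)=\bF'{}\Hr\m D_i^2\bF'+\frac{\bF''{}\Hr\m D_j^2\bF''}{1+L^{2N}p}.
\]
If $p\le L^{-N}$, the first term has spectral norm at most one. Otherwise the second
does. Hence for each decreasing $\bx\in\cX$ there is an endpoint $e\in\{i,j\}$ with
$x_n\le g_{e,n}+1\le2g_{e,n}$ for all $n$. Conversely, equal powers on the block of
either endpoint $e$ attain $x_n=g_{e,n}/N$.

A choice of one endpoint $e_k$ per edge is a vertex cover $T$. The minimum
$\min_kg_{e_k,n}$ equals $L^{N-n}$ for $n\in T$, and equals $L^{N+1-n}$ otherwise.
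Since $\max_k(1+s_k)^{-1}\le1-\gamma(\bs)\le\sum_k(1+s_k)^{-1}$, we have
\[
\log(\min_ks_k/K)\le r(\bs)\le\log(1+\min_ks_k).
\]
Apply the upper bound to a maximizer in (\ref{scalar}), and the lower bound to
endpoints chosen in a minimum cover. This gives
\[
\Big|J^*-\Big(\frac{N(N+1)}2-\tau\Big)\log L\Big|\le N\log(3KN)\le\frac14\log L .
\]
As $J^*\le N^2\log L$, an approximation with $\eps=1/(5N^2)$ determines $\tau$.

(b) Take a graph on $q$ vertices with adjacency matrix $\m A$ and independence number
$a$. Let $\Hb=\bI_q$, $\sigma^2=1$, $P=q$ and $w_1=1$. Give the $(i,j)$ error entry
the variance $\Omega_{ij}$, where $\boldsymbol\Omega=\bI+\m A$. Then
$J^*=\log(1+x^*)$, where
\[
x^*=\max_{\|\m f\|^2\le q,\ \m g\ne\m 0}\
\frac{|\m g\Hr\m f|^2}{\sum_{i,j}\Omega_{ij}|g_i|^2|f_j|^2+\|\m g\|^2}.
\]
Taking $\m f=\m g$ to be the indicator of a maximum independent set gives
$x^*\ge a/2$.

For the other direction put $y_i=|g_if_i|$. The numerator is at most
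$(\sum_iy_i)^2$. By the arithmetic--geometric mean inequality, the denominator is at
least $\m y^{\rm T}\boldsymbol\Omega\m y$. The Motzkin--Straus theorem \cite{MS} states
that $\m y^{\rm T}(\bI+\m A)\m y\ge(\sum_iy_i)^2/a$ for $\m y\ge\m 0$. Thus
$a/2\le x^*\le a$.

An approximation of $J^*$ within a constant factor $C>1$ would therefore approximate
$a$ within a factor $O(q^{1-1/C})$. By \cite{Zuckerman}, approximating the
independence number within $q^{1-\kappa}$ is NP-hard for every $\kappa>0$.

\end{document}
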